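\documentclass[sigconf,nonacm]{acmart}
\usepackage{amsmath,amsthm}
\usepackage{tikz}
\DeclareMathOperator{\opt}{opt}

\begin{document}

\title{A Short Proof that Partitioning HyperDAGs of Degree Two is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papp, Anegg and Yzelman proved that, under the Exponential Time Hypothesis (ETH), balanced $k$-way hypergraph partitioning has no polynomial-time $n^{1/(\log\log n)^{\delta}}$-approximation for some constant $\delta>0$, even on hyperDAGs of maximum degree $2$. We give a short proof of their theorem for every $k$, every balance parameter and both standard cost metrics. We build a hyperDAG in which every two hyperedges intersect. All uncut hyperedges then lie in the same part, and one counting inequality replaces the gadget analysis of the original proof.

Recent preprints refute ETH. Our proof makes no use of this: the reduction is unconditional, and it gives a factor of the same form under a weaker assumption on $3$-SAT.
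\end{abstract}

\maketitle

\section{Introduction}

Balanced hypergraph partitioning asks us to divide the nodes of a hypergraph among $k$ parts of bounded size so that few hyperedges are cut. It is a standard model for distributing a computation over $k$ processors, with nodes standing for operations and hyperedges for shared values. The hypergraphs that arise from computations with precedence constraints are called \emph{hyperDAGs}, and their degrees are small whenever each operation has few inputs.

Papp, Anegg and Yzelman~\cite{PAY} showed that the problem is hard to approximate within an almost polynomial factor even on hyperDAGs of degree $2$. Their proof~\cite[Appendix~C]{PAY} has four stages. It starts with a reduction for $k=2$, built from blocks that are expensive to split. To lower the degree, it replaces the blocks by grids; this needs an isoperimetric inequality, a bound on the total number of minority-colored nodes, a recoloring lemma, and an adjustment of sizes to perfect squares. It then assigns a generating node to each hyperedge. Finally, it modifies the construction for $k\geq3$.

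We show that no block needs to be protected from splitting, provided that every two hyperedges share a node. This is compatible with degree $2$, because each pair of hyperedges can have a shared node of its own. Our contributions are the following.
\begin{itemize}
\item We prove the main theorem of~\cite{PAY} with a single construction, which is the same for all $k$ and $\epsilon$ and preserves the optimum exactly. The only external ingredient is Manurangsi's hardness theorem for dense subgraphs~\cite{M17}, on which the original proof also rests.
\item Since ETH has been refuted in recent preprints~\cite{OpenAI,Anthropic}, we record what the same reduction gives under weaker hypotheses. This part is not needed for the main theorem.
\end{itemize}

\section{Related work}

R\"acke, Schwartz and Stotz~\cite{RSS} gave an $\widetilde O(\sqrt n)$-approximation for hypergraph bisection, and derived lower bounds for it from Densest $k$-Subgraph. The extension of the hardness result to arbitrary balance parameters and to hyperDAGs of degree $2$ is due to~\cite{PAY}. We know of no other earlier reduction that proves it; see~\cite{PBY} for a recent account of the known bounds. From~\cite{PAY} we keep the source problem, the use of one hyperedge per vertex, and the idea of tuning the capacity so that $p$ edges are pushed out of one part. Padding with isolated nodes is standard and also appears there.

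The other ingredients have precedents too. Chekuri and Li~\cite{CL} tie all uncut hyperedges together by inserting one common node into every hyperedge (compare also~\cite{RSS}); that node has unbounded degree. Marx~\cite{Marx} proved W[1]-hardness of vertex separation problems by turning the vertices of the input graph into a clique and attaching a vertex of degree $2$ for each edge. Constructions of this kind were later used for vertex bisection~\cite{BFSS} and hypergraph $k$-cut~\cite{FGKLS}.

The construction closest to ours is due to Hermelin, Kaspi, Komusiewicz and Navon~\cite[Section~2]{HKKN}, for Critical Node Cut on bipartite graphs. They join adjacent vertices by many paths of length $2$, and non-adjacent vertices by a single such path. The incidence graph of our hypergraph is a padded variant of theirs. What we add is the observation that this construction, read as a hypergraph and suitably sized, meets the degree bound, the hyperDAG condition and every balance constraint at once, with no loss in the optimum.

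\section{Preliminaries}

\subsection{Hypergraphs and partitioning}

We write $[q]=\{1,\ldots,q\}$, and take logarithms to base $2$. Let $H$ be an unweighted hypergraph on $n$ nodes. The degree of a node is the number of hyperedges containing it, and $\Delta$ is the largest degree.

As in~\cite{PAY}, we fix constants $k\geq2$ and $0\leq\epsilon<k-1$; for larger $\epsilon$, all nodes fit into one part and the problem is trivial. Put
\[
\alpha=\frac{1+\epsilon}{k},\qquad\text{so that}\qquad \frac1k\leq\alpha<1 .
\]
A partitioning of the nodes into $k$ possibly empty parts is \emph{balanced} if each part has at most $\alpha n$ nodes. A hyperedge that meets $\lambda\geq2$ parts is \emph{cut}. It costs $1$ in the \emph{cut-net} metric and $\lambda-1$ in the \emph{connectivity} metric; other hyperedges cost nothing. Everything below holds for both metrics.

\begin{definition}
The \emph{partitioning problem} asks for the least total cost $\opt(H)$ of a balanced partitioning of $H$. An \emph{$f(n)$-approximation} returns a number between $\opt(H)$ and $f(n)\cdot\opt(H)$.
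\end{definition}

Lower bounds for this notion also apply to algorithms that return a partitioning. We take $\epsilon$ to be rational so that we can compute with it; Appendix~\ref{app:conventions} removes this assumption.

\subsection{HyperDAGs}

\begin{definition}
The \emph{hyperDAG} of a directed acyclic graph $D$ has the same nodes as $D$. For each node $u$ that is not a sink, it has a hyperedge consisting of $u$ and its out-neighbors.
\end{definition}

Omitting the singleton hyperedges of sinks is the convention of~\cite[Appendix~B]{PAY}.

\subsection{Dense subgraphs}

Let $G$ be a simple graph with vertex set $[s]$ and $m$ edges. For any set $S$, let $m(S)$ be the number of edges of $G$ with both ends in $S$. Given $1\leq p\leq m$, the \emph{Smallest $p$-Edge Subgraph} problem asks for
\[
\sigma(G,p)=\min\{\,|S| : S\subseteq[s],\ m(S)\geq p\,\}.
\]
For $2\leq r\leq s$, we call $G$ \emph{$(r,g)$-sparse} if $m(S)\leq\binom r2/g$ for every set $S$ of $r$ vertices.

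\begin{theorem}[{Manurangsi~\cite[Theorem~1]{M17}}]\label{th:dks}
There is a constant $\gamma>0$ such that, under ETH, no polynomial-time algorithm given $G$ and $r$ can distinguish the case that $G$ has an $r$-clique from the case that $G$ is $(r,g)$-sparse for $g=s^{1/(\log\log s)^{\gamma}}$.
\end{theorem}

\section{Inapproximability result}\label{sec:main}

This section contains the whole proof of the following theorem.

\begin{theorem}[{\cite[Theorem~4.1]{PAY}}]\label{th:main}
There is a constant $\delta>0$ such that, under ETH, the partitioning problem has no polynomial-time $n^{1/(\log\log n)^{\delta}}$-approximation. This is true for all $k\geq2$ and $0\leq\epsilon<k-1$, already on hyperDAGs with $\Delta=2$.
\end{theorem}

We obtain it from an exact reduction, illustrated in Figure~\ref{fig:cross}.

\begin{lemma}\label{lem:reduction}
Given $G$ and $p$, one can construct in polynomial time a hyperDAG $H$ with $\Delta=2$ and $n=\Theta(s^4)$ nodes such that $\opt(H)=\sigma(G,p)$.
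\end{lemma}

\begin{proof}
Fix an integer $c\geq1/(1-\alpha)$, and set
\[
M=s^2,\quad q=cs^2,\quad T=q^2+(m-p)M,\quad n=\lceil T/\alpha\rceil .
\]
Then $n=\Theta(s^4)$. Since $T\leq\alpha n<T+1$, a partitioning of $n$ nodes is balanced exactly when every part has at most $T$ nodes. The choice of $c$ gives $pM\leq s^4\leq(1-\alpha)T$. Together with $T\leq\alpha n$ and $1/\alpha\leq k$, this yields
\begin{equation}\label{eq:sizes}
pM\leq T\qquad\text{and}\qquad T+pM\leq n\leq kT .
\end{equation}

\smallskip\noindent\emph{Construction.} We create the following \emph{labelled} nodes:
\begin{itemize}
\item a node $v_{ij}$ with label $\{i,j\}$ for every $(i,j)\in[q]^2$;
\item $M$ \emph{copies} of every edge $\{i,j\}$ of $G$, each with label $\{i,j\}$.
\end{itemize}
These are $q^2+mM=T+pM$ nodes, and by~\eqref{eq:sizes} we can add isolated nodes to reach a total of $n$. For each $i\in[q]$, the hyperedge $h_i$ consists of all nodes whose label contains $i$.

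Labels have one or two elements, so $\Delta=2$. For every $i$, draw an arc from $v_{ii}$ to each other node of $h_i$. As $v_{jj}$ lies only in $h_j$, no arc enters it. The resulting digraph is therefore acyclic, and $H$ is its hyperDAG.

\smallskip\noindent\emph{Upper bound.} Choose $p$ edges inside a set $S$ of $\sigma(G,p)$ vertices. Put their $pM$ copies into one part, and the other $T$ labelled nodes into a second part. By~\eqref{eq:sizes}, both parts have size at most $T$, and the $k$ parts have enough room left for the isolated nodes. Only the $h_i$ with $i\in S$ can be cut, and each meets at most two parts. Hence $\opt(H)\leq\sigma(G,p)$.

\smallskip\noindent\emph{Lower bound.} Take any balanced partitioning, and let $S$ be the set of all $i\in[q]$ such that $h_i$ is cut. The cost is at least $|S|$, so it suffices to show $|S|\geq\sigma(G,p)$. This is clear if $|S|\geq s$, so suppose that $|S|^2<M$.

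Any two hyperedges $h_i,h_j$ share the node $v_{ij}$. Thus all uncut hyperedges lie in the same part, and together they cover at most $T$ nodes. At least $pM$ labelled nodes are left uncovered, and their labels are subsets of $S$. Counting the nodes with such labels gives
\[
pM\;\leq\;|S|^2+M\cdot m(S)\;<\;M\cdot\bigl(1+m(S)\bigr).
\]
Hence $m(S)\geq p$, and so $|S|\geq|S\cap[s]|\geq\sigma(G,p)$.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.4]
\fill[gray!20] (0,0) rectangle (8,8);
\fill[white] (0,5) rectangle (3,8);
\fill[gray!60] (0,2) rectangle (8,3);
\fill[gray!60] (5,0) rectangle (6,8);
\draw[gray] (0,0) grid (8,8);
\draw[very thick] (0,5) rectangle (3,8);
\node at (5.5,2.5) {$\times$};
\node[right] at (8,2.5) {$h_i$};
\node[left] at (0,6.5) {$S$};
\node[above] at (1.5,8) {$S$};
\end{tikzpicture}
\caption{Cell $(i,j)$ holds $v_{ij}$; for an edge $\{i,j\}$ of $G$ with $i<j$, it also holds the $M$ copies. The hyperedge $h_i$ is the union of row $i$ and column $i$, and is generated by the marked diagonal node. If only the hyperedges indexed by $S$ are cut, then all shaded cells belong to one part.}
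\label{fig:cross}
\end{figure}

It remains to carry the gap of Theorem~\ref{th:dks} through the reduction, which takes a standard averaging argument.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given $G$ and $r$, let $p=\binom r2$. If $m<p$, then $G$ has no $r$-clique. Otherwise, build $H$ as in Lemma~\ref{lem:reduction}, and let $t=\opt(H)=\sigma(G,p)$. Note that $t\geq r$.

If $G$ has an $r$-clique, then $t=r$. Suppose instead that $G$ is $(r,g)$-sparse, and take $t$ vertices that span at least $p$ edges. A uniformly random $r$-subset of them contains each of these edges with probability $\frac{r(r-1)}{t(t-1)}\geq\frac{r^2}{2t^2}$. So $p\cdot\frac{r^2}{2t^2}\leq\frac pg$, that is, $t\geq r\sqrt{g/2}$. An $f(n)$-approximation thus distinguishes the two cases whenever
\begin{equation}\label{eq:gap}
f(n)<\sqrt{g/2}.
\end{equation}
Take $\gamma$ and $g$ from Theorem~\ref{th:dks}, and let $f(n)=n^{1/(\log\log n)^{\delta}}$ with $\delta=\gamma+1$. Since $n=\Theta(s^4)$,
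\[
\log f(n)=O\!\left(\frac{\log s}{(\log\log s)^{\gamma+1}}\right)=o(\log g).
\]
Hence~\eqref{eq:gap} holds for all large $s$, and a polynomial-time $f(n)$-approximation would contradict Theorem~\ref{th:dks}.
\end{proof}

Outside their theorem, the authors of~\cite{PAY} remark that their grids also cover a class of hypergraphs arising from sparse matrices. We make no claim about that class.

Finally, we turn to the hypothesis. The preprints~\cite{OpenAI,Anthropic} give subexponential algorithms for $3$-SAT; the bound of~\cite{OpenAI}, as quoted in~\cite{M26}, is $2^{O(\nu\log\log\nu/\sqrt{\log\nu})}$ for $\nu$ variables. This makes any statement conditional on ETH vacuously true. However, Lemma~\ref{lem:reduction} and criterion~\eqref{eq:gap} are unconditional, so they can be combined with assumptions that this bound does not contradict. One is \emph{Almost-ETH}~\cite{M26}, which says that $3$-SAT has no $O(2^{\nu^{1-\zeta}})$-time algorithm for any constant $\zeta>0$.

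\begin{corollary}\label{cor:weaker}
For all $k\geq2$ and $0\leq\epsilon<k-1$, the partitioning problem on hyperDAGs with $\Delta=2$ has no polynomial-time approximation within
\begin{enumerate}
\item[(i)] $n^{1/(\log\log n)^{\delta}}$ for some $\delta>0$, if there is a constant $a>0$ such that $3$-SAT with $\mu$ clauses cannot be decided in time $2^{O(\mu/\log^a\mu)}$;
\item[(ii)] $2^{(\log n)^{1-\beta}}$ for any $\beta\in(0,1)$, if Almost-ETH holds.
\end{enumerate}
\end{corollary}

The proof is a choice of parameters, given in Appendix~\ref{app:assumptions}.

\appendix

\section{Variants of the balance constraint}\label{app:conventions}

\paragraph{Rounding up.}
Parts are sometimes allowed to have $\lceil\alpha n\rceil$ nodes. In that case, take $n=\lfloor T/\alpha\rfloor$ in Lemma~\ref{lem:reduction}. Then $\lceil\alpha n\rceil=T$. Moreover, \eqref{eq:sizes} still holds, since the integer $T+pM$ is at most $(2-\alpha)T\leq T/\alpha$. The rest of the proof is the same.

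\paragraph{Irrational $\epsilon$.}
We used rationality only to compute $\lceil T/\alpha\rceil$. For irrational $\epsilon$, the assumed approximation algorithm can do this for us. For $T\leq n'\leq kT$, take the hyperDAG of a directed path on $T$ nodes and add $n'-T$ isolated nodes. Once $T\geq k/\epsilon$, this instance has a balanced partitioning, because $k\lfloor\alpha n'\rfloor\geq(1+\epsilon)n'-k\geq n'$. Its optimum is $0$ exactly when $T\leq\alpha n'$. So $\lceil T/\alpha\rceil$ is the least $n'$ for which the algorithm returns $0$.

\section{Weaker complexity assumptions}\label{app:assumptions}

We use the two unconditional results behind Theorem~\ref{th:dks}, in the form stated in~\cite[Sections~2 and~3]{M26}.
\begin{itemize}
\item \emph{Dinur's PCP theorem}~\cite{Dinur}. There are constants $b,d,\eta>0$ and a polynomial-time map from $3$-SAT formulas $\varphi$ with $\mu$ clauses to $3$-SAT formulas $\psi$ with $O(\mu\log^b\mu)$ clauses, in which each variable occurs in at most $d$ clauses. If $\varphi$ is satisfiable, then so is $\psi$. Otherwise, every assignment violates at least an $\eta$ fraction of the clauses of $\psi$.
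\item \emph{Manurangsi's reduction}~\cite{M17,M26}. There is a constant $\theta=\theta(d,\eta)>0$ with the following property. Given such a $\psi$ on $\nu$ variables and an integer $\ell$ with $\nu^{3/4}/\theta\leq\ell\leq\nu/2$, let $r=\binom{\nu}{\ell}$ and $s=2^{\ell}r$. In time polynomial in $s$, one can build a graph on $s$ vertices that has an $r$-clique in the first case, and is $(r,g)$-sparse for $g=2^{\theta\ell^4/\nu^3}$ in the second.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:weaker}]
For (i), we may assume that $a$ and $b$ are integers. Put $u=a+b+1$ and $\delta=3u+2$, and suppose that there is a polynomial-time approximation within $f(n)=n^{1/(\log\log n)^{\delta}}$. Given $\varphi$, compute $\psi$. By taking disjoint copies of $\psi$ if necessary, we may assume $\mu\leq\nu=O(\mu\log^b\mu)$. Apply Manurangsi's reduction with $\ell=\lceil\nu/\log^u\nu\rceil$, which is in the permitted range for large $\mu$, and continue as in the proof of Theorem~\ref{th:main}.

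Since $\ell\leq\log s\leq\ell\log(2\nu)$, we have $\log n=O(\nu/\log^{u-1}\nu)$ and $\log\log n=\Theta(\log\nu)$. Therefore
\[
\log f(n)=O\!\left(\frac{\nu}{\log^{4u+1}\nu}\right),
\qquad\text{while}\qquad
\log g\geq\frac{\theta\nu}{\log^{4u}\nu}.
\]
So~\eqref{eq:gap} holds for large $\mu$. We can then decide $\varphi$ in time
\[
s^{O(1)}=2^{O(\nu/\log^{a+b}\nu)}=2^{O(\mu/\log^a\mu)},
\]
contrary to the assumption.

For (ii), \cite[Theorem~1]{M26} states that under Almost-ETH, the conclusion of Theorem~\ref{th:dks} holds with $g=2^{(\log s)^{1-\beta'}}$ for every constant $\beta'\in(0,1)$. Take $\beta'=\beta/2$ and $f(n)=2^{(\log n)^{1-\beta}}$. Then $\log f(n)=O((\log s)^{1-\beta})=o(\log g)$, so~\eqref{eq:gap} again holds for large $s$.
\end{proof}

\end{document}
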